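\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Finite groups acting on 4-manifolds with second Betti number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider locally linear, orientation-preserving actions of finite groups on closed 4-manifolds with trivial first homology and second Betti number two. We prove that a finite group acting on $S^2\times S^2$, or on any such manifold with even intersection form, is isomorphic to a group of orientation-preserving isometries of $S^2\times S^2$. If the action is homologically trivial, the group embeds in $SO(3)\times SO(3)$. For the odd indefinite form we prove that a group acting homologically trivially embeds in $U(2)$. These results are sharp.

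The other values of the second Betti number were already understood. We therefore obtain the complete list of the finite groups acting homologically trivially on closed 4-manifolds with trivial first homology: they are the finite subgroups of $SO(5)$, $PU(3)$ and $SO(3)\times SO(3)$.
\end{abstract}

\maketitle

\section{Introduction}

A group action on a manifold is \textit{homologically trivial} if it induces the identity on integral homology. Throughout, 4-manifolds are closed, connected, oriented topological manifolds. Actions on them are faithful, orientation-preserving and locally linear; smooth actions are a special case.

In dimension 2, every finite group action on the sphere is conjugate to an orthogonal one. In dimension 4 this fails already for $S^4$, and every finite group acts on some simply connected manifold. Two problems remain meaningful (see the survey \cite{Ed}). One is to decide whether the \textit{groups} acting on a basic manifold such as $S^4$, $\CP^2$ or $S^2\times S^2$ are those acting on it by isometries. The other is to determine the groups that act homologically trivially.

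Let $G$ be a finite group acting homologically trivially on a 4-manifold $M$ with $H_1(M;\Z)=0$. The possibilities for $G$ depend on the second Betti number $b_2$ of $M$, and the different values have been studied separately.

If $b_2=0$, then $G$ embeds in $SO(5)$. This was proved by Chen, Kwasik and Schultz \cite{CKS}, building on work of Mecchia and Zimmermann. If $b_2=1$, then $G$ embeds in $PU(3)$, by Wilczy\'nski \cite{Wi} and Hambleton and Lee \cite{HL88}. If $b_2\geq 3$, McCooey \cite{Mc1} proved that $G$ embeds in $S^1\times S^1$.

For $b_2=2$ only partial answers were available. McCooey treated the actions with a global fixed point and those on $\CP^2\#\CP^2$ \cite{Mc1} (for smooth actions on the latter see \cite{HL95}). He also classified the groups acting pseudofreely on $S^2\times S^2$ \cite{Mc3}. Mecchia and Zimmermann \cite{MZ} showed that $\A_5$ is the only nonabelian simple group that occurs. They gave a list of candidates for the nonsolvable groups, up to index two, and left the complete classification open. For smooth actions, \cite{MS} describes the groups up to bounded index. Our main result answers the question for $S^2\times S^2$, with no hypothesis on the action on $H_2$.

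\begin{theorem}\label{main}
Let $M$ be a 4-manifold with $H_1(M;\Z)=0$, $b_2=2$ and even intersection form. A finite group acting on $M$ is isomorphic to a subgroup of
$$\operatorname{Isom}^+(S^2\times S^2)\cong (SO(3)\wr\Z_2)\times\Z_2 .$$
If the action is homologically trivial, the group is isomorphic to a subgroup of $SO(3)\times SO(3)$.
\end{theorem}

For the odd forms we obtain the following result. Its definite part is essentially McCooey's theorem, for which we include a short proof.

\begin{theorem}\label{odd}
Let $M$ be a 4-manifold with $H_1(M;\Z)=0$, $b_2=2$ and odd intersection form, and let $G$ be a finite group acting homologically trivially on $M$. Then $G$ is isomorphic to a subgroup of $U(2)$. If the form is definite, $G$ is isomorphic to a subgroup of $S^1\times S^1$.
\end{theorem}

Both theorems are sharp. For the first, take the product of two round spheres. For the second, $U(2)$ acts on $\CP^2$ with a fixed point, and hence on the blow-up $\CP^2\#\overline{\CP^2}$. The torus acts on $\CP^2\#\CP^2$ by an equivariant connected sum.

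Since $U(2)\subset SO(5)$, we can now give a statement in which $b_2$ is arbitrary.

\begin{theorem}\label{general}
A finite group acts homologically trivially on some 4-manifold with trivial first homology if and only if it is isomorphic to a subgroup of $SO(5)$, $PU(3)$ or $SO(3)\times SO(3)$.
\end{theorem}

Theorem \ref{main} also decides a case singled out in \cite{MZ}, that of the binary icosahedral group. This group does not act on $S^2\times S^2$, because it is perfect and every homomorphism from it to $SO(3)$ kills its center. It does act on $\CP^2\#\overline{\CP^2}$, as a subgroup of $U(2)$.

Our approach has points in common with the work of Frisch Sbarra and Mecchia on hyperelliptic 3-manifolds \cite{FM}, where the missing case was that of an involution with two fixed circles. They study its centralizer through the subgroups fixing one circle pointwise and setwise, and the elements exchanging the two circles. They then sort commuting involutions by their fixed-point sets, count them to find an invariant one, and pass to the quotient by an involution. We use analogues of these steps in parts of our proofs, with two fixed spheres in place of the two circles. The same chain of subgroups is used in \cite{MZ}, and in both papers it bounds the number of generators. To determine the group itself, we show that a pair of exchanged components yields a homomorphism to $O(2)$ (Lemma \ref{exchange}), and that a normal four-group without fixed points yields a homomorphism to $\Sy_4$ (Lemma \ref{four}). Both come from differentials of the Borel spectral sequence, a standard tool in this subject \cite{Ed89, Mc1}.

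We do not address the following two questions.
\begin{enumerate}[label=(\arabic*)]
\item If orientation-reversing elements are allowed, does every finite group acting on $S^2\times S^2$ embed in $O(3)\wr \Z_2$?
\item Which finite groups act on $\CP^2\#\overline{\CP^2}$ nontrivially on homology?
\end{enumerate}

\subsection*{Organization of the paper}
Section \ref{prelim} describes the fixed-point sets and constructs the homomorphisms. Theorem \ref{main} is proved in Section \ref{proof}, and Theorem \ref{odd} in Section \ref{oddforms}.

\section{Preliminary results}\label{prelim}

Let $M$ be a 4-manifold with $H_1(M;\Z)=0$ and $b_2=2$. We identify $L=H^2(M;\Z)\cong\Z^2$ with $H_2(M;\Z)$. If the intersection form is odd, $L$ has an orthogonal basis of vectors of square $\pm1$. If it is even, $L$ has a basis $x,y$ with $x\cdot x=y\cdot y=0$ and $x\cdot y=1$, and its isometry group is $\Z_2^2$.

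Let $\Gamma$ be a finite group acting on $M$. We denote by $G$ the subgroup acting trivially on $L$, and by $\Gamma_1$ the subgroup acting by a sign $w:\Gamma_1\to\{\pm1\}$. \textit{When the form is odd we assume that $\Gamma=G$.} Thus $\Gamma/G$ is an elementary abelian 2-group, and $[\Gamma:\Gamma_1]$ and $[\Gamma_1:G]$ are at most two. The elements outside $\Gamma_1$ exchange the isotropic lines $\Z x$ and $\Z y$.

We use three known facts.

\begin{proposition}\label{known}
\begin{enumerate}
\item \cite{Ed89}, \cite[Lemma 1]{MZ} If $1\neq g\in G$, then $\Fix(g)$ consists of four points, or of a 2-sphere and two points, or of two 2-spheres.
\item \cite{Mc1} The stabilizer $G_P$ of any point $P\in M$ is isomorphic to a subgroup of $S^1\times S^1$.
\item \cite[Theorem 4]{MZ} If $G$ has a nonabelian simple subgroup, then this subgroup is $\A_5$ and the form is even.
\end{enumerate}
\end{proposition}

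We write $H^*_A$ for Borel equivariant cohomology, and $\Z^\varepsilon$, $U(1)^\varepsilon$ for coefficients twisted by a sign character $\varepsilon$. We identify $H^2(A;\Z)$ with the character group $\hat A$, written additively. More generally, a class in $H^2(A;\Z^\varepsilon)=H^1(A;U(1)^\varepsilon)$ is represented by a homomorphism $A\to U(1)\rtimes\{\pm1\}=O(2)$ with determinant $\varepsilon$.

For $A\leq\Gamma_1$, the differential $d_3$ of the Borel spectral sequence gives a homomorphism
$$\theta_A:L\longrightarrow H^3(A;\Z^w)=H^2(A;U(1)^w),$$
compatible with restriction to subgroups. Its kernel consists of the classes that lift to $H^2_A(M;\Z^w)$.

\begin{lemma}\label{theta}
Let $A\leq G$. Then $2\theta_A=0$, and $\theta_A=0$ if the form is odd or $A$ has a fixed point. If $A$ is an elementary abelian $p$-group and $\theta_A=0$, then $\dim H^*(\Fix(A);\F_p)=4$.

In particular, an elementary abelian $p$-subgroup of $G$ has a fixed point if $p$ is odd or the form is odd.
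\end{lemma}

\begin{proof}
If $u\cdot v=0$, the Leibniz rule gives $\theta_A(u)\otimes v+\theta_A(v)\otimes u=0$ in $H^3(A;\Z)\otimes L$. In the odd case apply this to an orthogonal basis. In the even case apply it to $u=v=x$ and to $u=v=y$. A fixed point gives a section of the Borel fibration, so it forces $\theta_A=0$.

Finally, $L$ generates the cohomology ring of $M$. So if $\theta_A=0$, then $H^*_A(M;\F_p)$ is a free $H^*(A;\F_p)$-module of rank four, generated as an algebra by the lifts of the elements of $L$. The localization theorem \cite[Chapter III]{tD} gives the dimension.
\end{proof}

If $A$ has prime order $p$, the same argument shows that the restriction
\begin{equation}\label{loc}
H^*_A(M;\F_p)\longrightarrow H^*_A(\Fix(A);\F_p)
\end{equation}
is injective, and bijective in high degrees.

Suppose that $A\leq G$ fixes the points $P$ and $Q$. Each $v\in L$ has a lift $\tilde v\in H^2_A(M;\Z)$, unique up to adding an element of $\hat A$. So
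$$\delta_v(P,Q)=\tilde v|_P-\tilde v|_Q\in\hat A$$
is well defined. It is additive in $v$ and compatible with restriction.

A \textit{singular sphere} is a 2-dimensional component $S$ of $\Fix(g)$, for some $1\neq g\in G$. We denote by $G_S$ its setwise stabilizer in $G$, and by $K_S$ its pointwise stabilizer in $G$. The group $K_S$ is cyclic, since it acts faithfully on a normal plane. Suppose that $A$ preserves $S$ and its orientation, with $P\in S$ and $Q\notin S$. The equivariant Thom class of $S$ is a lift of $[S]$, and it shows that
\begin{equation}\label{thom}
\delta_{[S]}(P,Q)\ \text{ is the character of $A$ on the normal plane of $S$ at $P$.}
\end{equation}

A \textit{quadrilateral} is a cycle of four singular spheres, its \textit{sides}, in which opposite sides are disjoint and adjacent sides meet in exactly one point, a \textit{vertex}. Parts (i)--(iii) of the next lemma are essentially in \cite{Ed89, Mc1, Mc2}.

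\begin{lemma}\label{spheres}
Let $S$ be a singular sphere.
\begin{enumerate}
\item No prime divisor of $|K_S|$ divides $[S]$; in particular $[S]\neq0$. The group $G_S$ preserves the orientation of $S$ and centralizes $K_S$, and $G_S/K_S$ embeds in $SO(3)$.
\item At most two singular spheres pass through a point. If $S$ and $F$ are two such spheres, they are transverse and $K_S\cap K_F=1$.
\item If $A\leq G$ is noncyclic and has a fixed point, then $\Fix(A)$ is the vertex set of a quadrilateral. Each side is fixed pointwise by a nontrivial element of $A$, and adjacent sides are linearly independent in $L$.
\item If $S\cdot S\neq0$, then $S$ is $G$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z\leq K_S$ have prime order $p$. It fixes a point $Q\notin S$. By \eqref{thom}, $\delta_{[S]}(P,Q)$ is nonzero in $\hat Z\cong\Z_p$, so $p$ does not divide $[S]$. As $G$ fixes $[S]\neq 0$, the group $G_S$ preserves the orientations of $S$ and of its normal planes. The remaining assertions follow.

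(ii) An abelian subgroup of $SO(4)$ which is not conjugate into the maximal torus acts through four distinct real characters. It then contains an element reversing the orientation of the fixed plane of another element. By (i) this is impossible for $G_P$. Hence $G_P$ acts near $P$ on $\mathbb C\oplus\mathbb C$ through two characters, and the fixed plane of a nontrivial element can only be a coordinate plane.

(iii) Choose $E\cong\Z_p^2$ in $A$. At a fixed point of $E$ the two characters form a basis of $\hat E$. So $\Fix(E)$ is finite, and it has four points by Lemma \ref{theta}. Two singular spheres pass through each of these points, each fixed by a subgroup of $E$ of order $p$. Each such sphere contains exactly two points of $\Fix(E)$, and two of them can meet only in $\Fix(E)$. The spheres are thus the edges of a graph with four vertices of degree two and no loops.

Let $S$ and $F$ be the edges at a vertex $P$, and let $Q$ be a vertex on neither. By \eqref{thom}, $\delta_{[S]}(P,Q)$ and $\delta_{[F]}(P,Q)$ form a basis of $\hat E$. Hence $[S]$ and $[F]$ form a basis of $L/pL$. A singular sphere disjoint from both would have class divisible by $p$. By (i) the graph is therefore connected, and it is a quadrilateral. Finally, $A$ is abelian, fixes a vertex and preserves the two sides through it. So it fixes all four vertices.

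(iv) Let $g\in G$. Since $[gS]=\pm[S]$, the spheres $S$ and $gS$ meet at some point $P$. If they were distinct, $K_S$ and $K_{gS}$ would be distinct subgroups of $G_P$ of the same order. Then $G_P$ would be noncyclic, and $S$ and $gS$ would be independent by (iii).
\end{proof}

We call a subgroup $A\leq G$ \textit{regular} if $\Fix(A)$ consists of four points. A subgroup of prime order, or an involution, which is not regular is called \textit{singular}.

By Proposition \ref{known} and Lemma \ref{spheres}(iii), every subgroup of $G$ with a fixed point has a fixed-point set of Euler characteristic four. So if $A$ is regular, the stabilizer in $G$ of one point of $\Fix(A)$ fixes all four. We denote this common stabilizer by $T$. It is abelian and contains $A$. Moreover,
\begin{equation}\label{weyl}
N_G(A)/T\ \text{ acts freely on }\Fix(A),\quad\text{and so $N_\Gamma(A)/T$ is a 2-group.}
\end{equation}

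\begin{lemma}\label{prime}
Let $Z\leq G$ have prime order $p$.
\begin{enumerate}
\item If $P$ and $Q$ lie in different components of $\Fix(Z)$, then $\delta_v(P,Q)\neq 0$ in $\hat Z$ for some $v\in L$.
\item If $Z$ is regular and $p=2$, the form is even.
\item Let $Z$ be regular and contained in a cyclic $p$-group $C\leq G$. Suppose that $\Delta\leq\Gamma_1$ normalizes $C$ and is transitive on $\Fix(Z)$. Then $|C|=2$, and $\Delta$ induces the Klein four-group on $\Fix(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise every class in $H^*_Z(M;\F_p)$ would have the same restriction to $P$ and to $Q$. This contradicts the surjectivity of \eqref{loc} in high degrees.

(ii) Write $H^*(Z;\F_2)=\F_2[u]$. At each fixed point $\tilde v$ restricts modulo 2 to $0$ or $u^2$. The injectivity of \eqref{loc} gives $\tilde v^2=u^2\tilde v$ modulo 2. Restricting to $M$, we find that $v\cdot v$ is even.

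(iii) Put $\Omega=\Fix(Z)=\Fix(C)$. Each $\gamma\in\Delta$ acts by a scalar on both $L$ and $\hat C$. So there is a homomorphism $\lambda:\Delta\to(\Z/|C|)^\times$ such that
$$\delta_v(\gamma P,\gamma Q)=\lambda(\gamma)\,\delta_v(P,Q)\qquad (P,Q\in\Omega,\ v\in L).$$
By the injectivity of \eqref{loc}, the map $v\mapsto(\tilde v|_P)_{P\in\Omega}$ embeds $L/pL$ in the space $\F_p^\Omega$ modulo constants. The image is a plane on which each $\gamma$ acts as a scalar. For a 4-cycle this space is the cyclic module $\F_p[s]/(1+s+s^2+s^3)$, whose eigenspaces have dimension one. Hence $\Delta$ induces no 4-cycle. By \eqref{weyl} it induces a transitive 2-group, which must be the Klein four-group.

Suppose that $\gamma$ exchanges $P$ and $Q$. By (i), $\delta_v(P,Q)$ generates $\hat C$ for some $v$, so $\lambda(\gamma)=-1$. Apply this to elements $\gamma_1,\gamma_2,\gamma_1\gamma_2$ inducing the three double transpositions. We get $1=-1$ in $\Z/|C|$.
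\end{proof}

The next five lemmas provide the homomorphisms from which the embeddings are built. Recall that $O(2)$, $\Sy_4$ and $\A_5$ are subgroups of $SO(3)$.

\begin{lemma}\label{invariant}
If the form is even and $\Gamma$ preserves a singular sphere $S$, then $\Gamma$ embeds in $SO(3)\times O(2)$.
\end{lemma}

\begin{proof}
Identify the action on $S$ with an orthogonal one, given by a homomorphism $(\alpha,\varepsilon):\Gamma\to SO(3)\times\{\pm1\}=O(3)$. Then $\varepsilon$ is also the orientation character of the normal planes.

The Thom class restricts to a class $\nu\in H^2_\Gamma(S;\Z^\varepsilon)$ of even degree $e=S\cdot S$. The Euler class $\tau$ of the tangent bundle of $S$ has degree 2. So $\nu-\frac e2\tau$ has degree zero and comes from $H^2(\Gamma;\Z^\varepsilon)$. It defines $\rho:\Gamma\to O(2)$ with determinant $\varepsilon$.

An element in the kernel of $(\alpha,\rho)$ fixes $S$ pointwise. On such elements $\rho$ is the normal character, which is faithful.
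\end{proof}

\begin{lemma}\label{exchange}
Let $X$ and $Y$ be disjoint, each a point or a singular sphere, and suppose that $X\cup Y$ is $\Gamma_1$-invariant. Let $v\in L$ restrict to zero on $X\cup Y$. There is a homomorphism $\rho:\Gamma_1\to O(2)$ with the following properties.
\begin{enumerate}
\item The elements of $G$ exchanging $X$ and $Y$ are sent to reflections.
\item If $A\leq G$ fixes $P\in X$ and $Q\in Y$, then $\rho(A)=1$ if and only if $\delta_v(P,Q)=0$ in $\hat A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be the sign of the action of $\Gamma_1$ on $\{X,Y\}$. We have $H^0(M,X\cup Y)=0$ and $H^1(M,X\cup Y)=\Z^\eta$. The group $H^2(M,X\cup Y)$ is a subgroup of $L$ containing $v$.

In the Borel spectral sequence of the pair, with coefficients $\Z^w$, the class $v$ lies in $E_2^{0,2}$. Let $\rho$ represent $d_2v\in H^2(\Gamma_1;\Z^{w\eta})$. Its determinant is $w\eta$, which gives (i).

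For (ii), restrict to the group $A$ and the pair $(M,\{P,Q\})$; this does not change $H^1$. As the bottom row is zero, $d_2v$ vanishes exactly when $v$ lifts to $H^2_A(M,\{P,Q\})$. This means that some lift $\tilde v$ vanishes at both $P$ and $Q$.
\end{proof}

\begin{lemma}\label{pair}
Let $S$ and $S'$ be disjoint singular spheres with $S\cdot S=0$, and suppose that $S\cup S'$ is $\Gamma_1$-invariant. There is a homomorphism $\rho:\Gamma_1\to O(2)$ such that $J=G\cap\ker\rho$ preserves $S$, and an element of $J$ fixing $P\in S$ acts trivially on the normal plane at $P$. In particular $J$ acts faithfully on $S$, and embeds in $SO(3)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{exchange} with $v=[S]$. An element of $J$ preserves $S'$ and its orientation, so it fixes some $Q\in S'$. Now use \eqref{thom}.
\end{proof}

\begin{lemma}\label{four}
Let $V\cong\Z_2^2$ be a subgroup of $G$ which is normal in $\Gamma_1$ and has no fixed point. There is a homomorphism $\rho_V:\Gamma_1\to\Sy_4$ which is injective on $V$. Moreover, $\rho_V(b)=1$ for every $b\in G$ such that $\langle a,b\rangle$ has a fixed point for all $a\in V$.
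\end{lemma}

\begin{proof}
By Lemma \ref{theta} there is $v$ with $\theta_V(v)\neq0$. The class $\theta_{\Gamma_1}(v)$ defines an extension $\tilde\Gamma_1$ of $\Gamma_1$ by $U(1)$, central over $G$. Over $V$ it is the unique nonsplit central extension, namely $U(1)\cdot Q_8\subset U(2)$.

The elements of order four of $U(1)\cdot Q_8$ outside $U(1)$ generate $Q_8$. So $Q_8$ is normal in $\tilde\Gamma_1$, and it is centralized by $U(1)$. Conjugation gives $\rho_V:\Gamma_1\to\operatorname{Aut}(Q_8)\cong\Sy_4$, which maps $V$ onto the group of inner automorphisms.

If $\langle a,b\rangle$ has a fixed point, it is abelian and the extension splits over it. So the lifts of $a$ and $b$ commute, which proves the last assertion.
\end{proof}

\begin{lemma}\label{icosa}
Let $N\cong\A_5$ be a subgroup of $G$ which is normal in $\Gamma_1$. Then $\Gamma_1=N\times C_{\Gamma_1}(N)$. We denote by $\rho_N$ the projection onto $N$.
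\end{lemma}

\begin{proof}
Otherwise $\Gamma_1$ induces all of $\operatorname{Aut}(N)\cong\Sy_5$. Then some $\gamma\in\Gamma_1$ induces an automorphism of order four of a subgroup $Z\leq N$ of order five. The element $\gamma^2$ lies in $G$ and inverts $Z$.

If $Z$ is singular, $\gamma^2$ preserves each sphere of $\Fix(Z)$, so it centralizes $Z$ by Lemma \ref{spheres}(i). Hence $Z$ is regular. As $T$ is abelian, $\gamma^2\notin T$. By \eqref{weyl}, $\gamma$ acts on $\Fix(Z)$ as a 4-cycle, contrary to Lemma \ref{prime}(iii).
\end{proof}

We close this section with two lemmas on normal subgroups.

\begin{lemma}\label{transitive}
Let $A$ be a regular normal subgroup of $\Gamma$, and suppose that $\Gamma_1$ is transitive on $\Omega=\Fix(A)$. If two singular spheres pass through a point of $\Omega$, then $\Omega$ is the vertex set of a quadrilateral.
\end{lemma}

\begin{proof}
By Lemma \ref{spheres}(iii) we may assume that $T$ is cyclic. A singular sphere meeting $\Omega$ is $T$-invariant, and $T$ rotates it about two points of $\Omega$. Two such spheres $S$ and $F$ can meet only in $\Omega$, since $K_F\leq T$ fixes $S\cap F$. By transitivity we obtain a graph on $\Omega$ with all vertices of degree two. If it is not a quadrilateral, two spheres $S$ and $F$ pass through the same two points $P,Q\in\Omega$.

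Choose $\gamma\in\Gamma_1$ with $\gamma P=Q$. It normalizes the subgroups $K_S$ and $K_F$ of the cyclic group $T$. So it preserves $S$ and $F$, and exchanges $P$ and $Q$. Note that $K_S$ acts faithfully on $F$, by rotations about $P$ and $Q$.

If $w(\gamma)=1$, then $\gamma$ preserves the orientations of $S$ and $F$. Its action on the normal planes of $S$ shows that it centralizes $K_S$, and its action on $F$ shows that it inverts $K_S$. If $w(\gamma)=-1$, both orientations are reversed and the two conclusions are interchanged. In either case $|K_S|=2$, and likewise $|K_F|=2$. Since $K_S\cap K_F=1$ and $T$ is cyclic, this is impossible.
\end{proof}

\begin{lemma}\label{normal}
Suppose that $\Gamma$ preserves no singular sphere. Let $N\leq G$ be a singular subgroup of prime order which is normal in $\Gamma$.
\begin{enumerate}
\item $\Fix(N)$ consists of two spheres $S,S'$ exchanged by $\Gamma$. Moreover $S\cdot S=0$ and $\Gamma=\Gamma_1$.
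\item Let $J$ be given by Lemma \ref{pair}, and let $Z\leq J$ have prime order and be normal in $\Gamma$. Then $N\times Z$ is regular. Either $Z$ is regular, or two singular spheres pass through some point of $\Fix(N\times Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are two exchanged spheres, because no sphere is invariant. If the form is odd, $\Gamma=G$ and $S\cdot S=\pm S\cdot S'=0$. If it is even, $[S]$ and $[S']$ are nonzero orthogonal vectors with equal squares in an indefinite plane. So they lie on one isotropic line, and $\Gamma$ preserves this line.

(ii) The group $Z$ acts nontrivially on $S$, and also on $S'$ because it is normal. Hence $N\times Z$ has four fixed points. If $Z$ is singular, it has at most two isolated fixed points. Then one of the four points lies on a sphere fixed by $Z$, and this sphere is neither $S$ nor $S'$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

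In this section the form is even. By Lemma \ref{invariant} we may assume that $\Gamma$ preserves no singular sphere. If $\Gamma\neq\Gamma_1$, we fix $t\in\Gamma\setminus\Gamma_1$.

We say that two homomorphisms $\rho_1,\rho_2:\Gamma_1\to SO(3)$ form a \textit{separating pair} if
$$G\cap\ker\rho_1\cap\ker\rho_2=1$$
and, when $\Gamma\neq\Gamma_1$, also $\rho_2(\gamma)=\rho_1(t^{-1}\gamma t)$ for all $\gamma\in\Gamma_1$. A single homomorphism which is injective on $G$ always yields such a pair.

It suffices to find a separating pair. Indeed, if $\Gamma=\Gamma_1$ the pair is a homomorphism to $SO(3)\times SO(3)$, which is injective when $\Gamma=G$. If $\Gamma\neq\Gamma_1$, then $\rho_1$ induces a homomorphism $\Gamma\to SO(3)\wr\Z_2$ with kernel $\ker\rho_1\cap\ker\rho_2$. In both cases the kernel lies in $\Gamma_1$ and meets $G$ trivially. Since $\Gamma/G$ is elementary abelian, $w$ extends to a character $\Gamma\to\Z_2$. Adding this character gives an embedding in $(SO(3)\wr\Z_2)\times\Z_2$.

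We distinguish four cases. In each of them we assume that the preceding ones do not occur.

\case{Case 1} Suppose that the vertex set of some quadrilateral is $\Gamma$-invariant. By Lemma \ref{spheres}(iii), this happens if $G$ contains a noncyclic normal subgroup of $\Gamma$ with a fixed point.

\smallskip

Let $S_1,\dots,S_4$ be the sides, in cyclic order. By Lemma \ref{spheres}(ii), $\Gamma$ permutes them.

Suppose that $e=S_1\cdot S_1\neq0$. The class $[S_3]$ is nonzero and orthogonal to $[S_1]$, so its square has the opposite sign. An adjacent side cannot have square $e$ either: since $e^2-1>0$, it would span a definite plane with $S_1$. Thus $S_1$ is $\Gamma$-invariant, contrary to our assumption.

So all sides have square zero. Opposite sides lie on the same isotropic line, and adjacent sides on different ones. It follows that $\Gamma_1$ preserves $S_1\cup S_3$ and $S_2\cup S_4$, while $t$ exchanges these sets.

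Let $\rho_1$ be given by Lemma \ref{pair} for $S_1$ and $S_3$. If $\Gamma=\Gamma_1$, let $\rho_2$ be given by the same lemma for $S_2$ and $S_4$. Otherwise let $\rho_2$ be the conjugate of $\rho_1$ by $t$, which has the same properties for $tS_1$ and $tS_3$. An element of $G$ in both kernels preserves two adjacent sides, so it fixes their common vertex. It acts trivially on both normal planes there, and hence it is the identity.

\case{Case 2} Suppose that $\Gamma$ has a regular normal subgroup, with fixed-point set $\Omega$, satisfying one of the following conditions: $T$ contains a regular subgroup of prime order, or two singular spheres pass through some point of $\Omega$.

\smallskip

The group $T$ is normal in $\Gamma$, and it is cyclic because we are not in Case 1. So all its subgroups are normal in $\Gamma$.

\case{Case 2.1} Suppose that $\Gamma_1$ is not transitive on $\Omega$.

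\smallskip

By \eqref{weyl} the orbits of $\Gamma_1$ on $\Omega$ have at most two points. Let $\{P,Q\}$ be an orbit with two points, or any pair in $\Omega$ if the action is trivial.

For each $Z\leq T$ of prime order, $P$ and $Q$ lie in different components of $\Fix(Z)$. This is clear if $Z$ is regular. If $Z$ is singular, $\Gamma_1$ exchanges its two spheres by Lemma \ref{normal}, so each orbit in $\Omega$ meets both.

By Lemma \ref{prime}(i), no subgroup of $T$ of prime order is killed by all the characters $\delta_v(P,Q)$. So these characters exhaust $\hat T$, and we can choose $v$ such that $\delta_v(P,Q)$ is faithful. Lemma \ref{exchange} gives $\rho:\Gamma_1\to O(2)$ which is injective on $T$. The elements of $G\setminus T$ exchange $P$ and $Q$, so they are sent to reflections. Hence $\rho$ is injective on $G$.

\case{Case 2.2} Suppose that $\Gamma_1$ is transitive on $\Omega$.

\smallskip

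By Lemma \ref{transitive}, at most one singular sphere passes through each point of $\Omega$. So $T$ contains a regular subgroup of prime order. By Lemma \ref{prime}(iii),
$$T=\langle r\rangle\times D,$$
where $r$ is a regular involution, $D$ has odd order, and all subgroups of $D$ of prime order are singular. The same lemma shows that $\Gamma_1$ induces the Klein four-group on $\Omega$. Since $[\Gamma_1:G]\leq2$, the group $G/T$ is $\Z_2$ or $\Z_2^2$.

Let $g\in G\setminus T$ have order a power of two. Then $g^2\in\langle r\rangle$. If $g^2=r$, the nonempty set $\Fix(g)$ would lie in $\Omega$, contrary to \eqref{weyl}. Therefore $G/D$ is elementary abelian of order 4 or 8.

\case{Case 2.2.1} Suppose that $D=1$.

\smallskip

If $|G|=4$, then $G$ has no fixed point, because $\Fix(r)=\Omega$ and $G\neq T$. Lemma \ref{four} gives a homomorphism which is injective on $G$.

Suppose that $|G|=8$. For an elementary abelian 2-group, $H^2(-;U(1))$ is the space of alternating forms. So $\theta_G(x)$ and $\theta_G(y)$ are linear functionals on the 3-dimensional space $\bigwedge^2G$. The nonzero vectors of this space correspond to the subgroups of $G$ of order four. By Lemma \ref{theta}, such a subgroup has a fixed point exactly when both functionals vanish on its vector. The common kernel is nonzero, so the number of these subgroups is odd. The 2-group $\Gamma$ normalizes one of them, and we are in Case 1.

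\case{Case 2.2.2} Suppose that $D\neq1$.

\smallskip

Apply Lemma \ref{normal} to a subgroup of $D$ of prime order. We have $\Gamma=\Gamma_1$, and we obtain spheres $S,S'$. Let $\rho_1$ and $J$ be given by Lemma \ref{pair}.

The spheres $S$ and $S'$ are the only singular spheres meeting $\Omega$. So every subgroup of $D$ of prime order fixes $S$ pointwise, and $J\cap D=1$. Thus $J$ is an elementary abelian 2-group contained in $SO(3)$, and $|J|\leq4$. We need $\rho_2$ to be injective on $J$.

If $|J|=4$, then $J$ has no fixed point, since we are not in Case 1. We take $\rho_2=\rho_J$. If $|J|\leq2$, choose a character $G/D\to\{\pm1\}$ which is injective on $J$ and induce it to $\Gamma/D$. This gives a real representation $\rho_2$ of degree at most two, injective on $J$.

\case{Case 3} Suppose that $G$ contains a nontrivial normal subgroup of $\Gamma$ with a fixed point.

\smallskip

Let $N$ be a minimal such subgroup. As Cases 1 and 2 are excluded, $N$ has prime order and is singular. By Lemma \ref{normal} we have $\Gamma=\Gamma_1$, and Lemma \ref{pair} gives $\rho_1$ and $J$.

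By Lemma \ref{normal}(ii), $J$ has no subgroup of prime order which is normal in $\Gamma$; otherwise Case 2 would apply. Since $J$ embeds in $SO(3)$, it is trivial or isomorphic to $\Z_2^2$, $\A_4$, $\Sy_4$ or $\A_5$.

If $J=1$ we are done. If $J\cong\Z_2^2$, it has no fixed point and we use Lemma \ref{four}. If $J$ is $\A_4$ or $\Sy_4$, we use the conjugation action $\Gamma\to\operatorname{Aut}(J)\cong\Sy_4$. If $J\cong\A_5$, we use Lemma \ref{icosa}. Each time we obtain $\rho_2$ injective on $J$.

\case{Case 4} No nontrivial normal subgroup of $\Gamma$ contained in $G$ has a fixed point.

\smallskip

We may assume that $G\neq1$. For odd $p$, the group $G$ has no nontrivial normal $p$-subgroup. Indeed, it would then have a nontrivial characteristic elementary abelian $p$-subgroup, which has a fixed point by Lemma \ref{theta}. The center of $G$ is therefore a 2-group. It is trivial, since otherwise the 2-group $\Gamma/G$ would fix one of its involutions.

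By Lemma \ref{spheres}(i) and (iv), every singular sphere now has square zero. We say that it has \textit{type $x$} or \textit{type $y$}, according to the isotropic line containing its class. Spheres of different types intersect, so each singular involution has a well-defined type. Two involutions of different types have a common fixed point. Conjugation by $\Gamma_1$ preserves the types, and conjugation by $t$ exchanges them.

The following count refines one made in \cite{MZ}.

\case{Claim 1:} The group $G$ has no subgroup $\Z_2^5$. Every subgroup $\Z_2^4$ contains exactly three involutions of each type.

\case{Proof of Claim 1:} Let $E\leq G$ be elementary abelian of order at least 16. It contains a singular involution. Otherwise it would act on the four fixed points of one of its involutions with stabilizers of order at most two, by Lemma \ref{spheres}(iii), and its order would be at most 8.

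Let $a\in E$ be any singular involution, say of type $x$, and let $S$ be a sphere of $\Fix(a)$. The stabilizer $E_S$ has index at most two in $E$, and $E_S/\langle a\rangle$ embeds in $SO(3)$. Hence $|E|=16$, $|E_S|=8$, and $\Fix(a)$ consists of two spheres.

There are three subgroups $B$ of order four with $a\in B\leq E_S$. Each fixes a point of $S$, so it has a quadrilateral with $S$ as a side. The two sides adjacent to $S$ have type $y$. A singular involution of $B$ has two spheres, each containing two of the four vertices, so it fixes two opposite sides. Therefore $B$ contains exactly one involution of type $y$, and $E_S$ contains exactly three.

Every involution of type $y$ in $E$ fixes a point of $S$, and so belongs to $E_S$. Thus $E$ has exactly three involutions of type $y$. Repeating the argument with one of them proves the claim.

\medskip

In the rest of the proof, a \textit{minimal subgroup} is a minimal normal subgroup of $\Gamma_1$ contained in $G$.

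\case{Claim 2:} A minimal subgroup $N$ is isomorphic to $\A_5$, or it is isomorphic to $\Z_2^2$ and has no fixed point.

\case{Proof of Claim 2:} Suppose that $N$ is abelian. It is an elementary abelian 2-group, and $|N|>2$ because $G$ has trivial center. If $N$ had a fixed point, it would be regular. By \eqref{weyl}, $\Gamma_1$ would act on it through a 2-group, contrary to minimality.

So $\theta_N(v)\neq0$ for some $v$. This alternating form on $N$ is $\Gamma_1$-invariant, so it is nondegenerate by minimality. Thus $N$ has rank 2 or 4. In rank 4, the three involutions of type $x$ would generate a nontrivial proper subgroup of $N$, normal in $\Gamma_1$.

If $N$ is nonabelian, it is $\A_5$ or $\A_5\times\A_5$, by Proposition \ref{known}(iii) and Claim 1. In the second case let $V_1\times V_2$ be a Sylow 2-subgroup. Its involutions fall into orbits of sizes 3, 3 and 9 under $\A_4\times\A_4$. By Claim 1, the involutions of type $x$ are those of $V_1$ or those of $V_2$. So the involutions of type $x$ in $N$ generate one factor, which is then normal in $\Gamma_1$. This contradiction proves the claim.

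\medskip

By Lemmas \ref{four} and \ref{icosa}, each minimal subgroup $N$ comes with a homomorphism $\rho_N:\Gamma_1\to SO(3)$ which is injective on $N$. Choose a minimal subgroup $N_1$. If $\rho_{N_1}$ is injective on $G$ we are done. Otherwise choose a minimal subgroup $N_2$ in its kernel, and put $R=N_1\times N_2$.

By Claim 1, $R$ contains every minimal subgroup. Hence $R$ is normal in $\Gamma$, and two homomorphisms of $\Gamma_1$ which are jointly injective on $R$ are jointly injective on $G$.

\case{Case 4.1} If $\Gamma=\Gamma_1$, then $\rho_{N_1}$ and $\rho_{N_2}$ form a separating pair.

\case{Case 4.2} Suppose that $\Gamma\neq\Gamma_1$.

\smallskip

Let $N_x$ and $N_y$ be generated by the involutions of $R$ of type $x$ and of type $y$, respectively. They are normal in $\Gamma_1$ and exchanged by $t$. We show that they are minimal subgroups and that $R=N_x\times N_y$.

If $R\cong\Z_2^4$, it is a sum of two irreducible $\Gamma_1$-modules of order four. So every nontrivial proper submodule is minimal of order four. By Claim 1 this applies to $N_x$ and $N_y$. Each then consists of the identity and the three involutions of its type, so the two are distinct.

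If one of the factors $N_i$ is $\A_5$, let $V_1\times V_2$ be a Sylow 2-subgroup of $R$. By Lemma \ref{icosa} and minimality, $\Gamma_1$ induces on it a group containing $\Z_3\times\Z_3$, with orbits of sizes 3, 3 and 9 on the involutions. As in Claim 2, it follows that $\{N_x,N_y\}=\{N_1,N_2\}$.

Put $\rho_1=\rho_{N_x}$. It is injective on $N_x$, and we check that it is trivial on $N_y$. If $N_x\cong\A_5$, this holds because $N_y$ centralizes $N_x$. If $N_x\cong\Z_2^2$, it follows from the last assertion of Lemma \ref{four}, since involutions of different types have a common fixed point.

The conjugate $\rho_2$ of $\rho_1$ by $t$ is then injective on $N_y$ and trivial on $N_x$. So $\rho_1,\rho_2$ is a separating pair, and the proof is complete. \qed

\section{Odd intersection forms}\label{oddforms}

In this section the form is odd and $\Gamma=G$. By Lemma \ref{theta}, $\theta_G=0$ and every elementary abelian subgroup has a fixed point. By Proposition \ref{known}(iii), the minimal normal subgroups of $G$ are abelian. Theorem \ref{odd} follows from the three propositions below, together with Proposition \ref{known}(ii).

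\begin{proposition}
If $G$ preserves a singular sphere $S$, then $G$ embeds in $U(2)$.
\end{proposition}

\begin{proof}
Put $K=K_S$, and let $\alpha:G\to SO(3)$ be the action on $S$. The obstruction $o\in H^3(G;\Z)=H^2(G;U(1))$ to lifting $\alpha$ to $U(2)$ is the transgression of a generator of $H^2(S;\Z)$. It satisfies $2o=0$. We first show that $o=0$.

If $|K|$ is even, Lemma \ref{spheres}(i) gives $v\in L$ with $v\cdot[S]$ odd. A lift of $v$ restricts to a class of odd degree in $H^2_G(S;\Z)$, so $o=0$.

Suppose that $|K|$ is odd and that $G$ contains $V\cong\Z_2^2$. Then $V$ is regular. Since $K$ is central, \eqref{weyl} shows that $\Fix(V)\subset\Fix(K)$. But $V$ acts faithfully on $S$, so it has no fixed point there. The rest of $\Fix(K)$ is a sphere or two points, and it contains at most two of the four points of $\Fix(V)$. Hence there is no such $V$. A Sylow 2-subgroup of $G$ embeds in $SO(3)$, so it is cyclic and fixes a point of $S$. The class $o$ vanishes on this subgroup, and again $o=0$.

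Let $\varphi:G\to U(2)$ lift $\alpha$. On $K$ it is a scalar character $\kappa\in\hat K$. The tautological line bundle of $S=\CP^1$ gives a class $c\in H^2_G(S;\Z)$ of degree $\pm1$, which restricts to $\kappa$ at a point. Let $\nu$ be the restriction of the Thom class. For a suitable integer $n$, the class $\nu-nc$ has degree zero, so it is a character $\lambda\in\hat G$.

At a point, $\nu$ restricts to a generator of the cyclic group $\hat K$. Therefore $\kappa$ and $\lambda|_K$ generate $\hat K$, and $\kappa+m\lambda|_K$ is a generator for some $m$. The twist of $\varphi$ by $m\lambda$ is faithful.
\end{proof}

\begin{proposition}
If $G$ preserves no singular sphere, then $G$ embeds in $U(2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{spheres}(iv), all singular spheres have square zero. There is no quadrilateral, because two adjacent sides would be a basis of $L$ and the form would be even. So all point stabilizers are cyclic, and $G$ has no subgroup $\Z_p^2$. We may assume that $G\neq1$. A minimal normal subgroup $N$ has prime order.

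If $N$ is regular, put $A=Z=N$. If $N$ is singular, take $\rho$ and $J$ as in Lemmas \ref{pair} and \ref{normal}. If $J=1$, then $G$ embeds in $O(2)\subset U(2)$. Otherwise $J$ is a subgroup of $SO(3)$ not containing $\Z_2^2$. So it has a characteristic subgroup $Z$ of prime order, and we put $A=N\times Z$.

In both cases $A$ is a regular normal subgroup, and $G$ is not transitive on $\Fix(A)$. Indeed, if $Z$ is regular, transitivity would make the form even, by Lemma \ref{prime}(ii) and (iii). If $Z$ is singular, it would produce a quadrilateral, by Lemmas \ref{normal}(ii) and \ref{transitive}.

By \eqref{weyl}, the cyclic group $T$ has index at most two in $G$. Inducing a faithful character of $T$ gives the embedding.
\end{proof}

\begin{proposition}
If the form is definite, then $G$ has a fixed point.
\end{proposition}

\begin{proof}
We argue by induction on $|G|$, for all such manifolds $M$. By Lemma \ref{spheres}(i) and (iv), every singular sphere is $G$-invariant. If there is a quadrilateral, $G$ fixes its vertices. So we may assume that $G$ is nontrivial and has no subgroup $\Z_p^2$.

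Note that if $G$ acts on a singular sphere through a group of odd order, this group is cyclic and $G$ has a fixed point. If $|G|$ is odd, a minimal normal subgroup has prime order. If it is singular, we conclude by this observation. If it is regular, $G=T$ by \eqref{weyl}.

Suppose that $|G|$ is even. Each involution fixes a sphere, by Lemma \ref{prime}(ii), and so it is central. Hence $G$ has a unique involution $z$. Let $S$ be a sphere of $\Fix(z)$.

If $\Fix(z)=S\cup\{P,Q\}$, let $g\in G$. The group $\langle g,z\rangle$ fixes a point of $S$, so its fixed-point set has Euler characteristic four. Thus $g$ fixes $P$, and $P$ is a fixed point of $G$.

Otherwise $\Fix(z)$ consists of two spheres, and $\overline M=M/\langle z\rangle$ is a 4-manifold. Since $z$ has a fixed point, $\pi_1(M)\to\pi_1(\overline M)$ is onto, so $H_1(\overline M;\Z)=0$. The projection is an isomorphism on rational cohomology. Hence $\overline M$ has $b_2=2$ and definite form, and $G/\langle z\rangle$ acts on it homologically trivially. This action is faithful. It is also locally linear: at a point of $\Fix(z)$, passing to the quotient replaces the normal character by its square.

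By induction $G/\langle z\rangle$ fixes a point of $\overline M$. If the preimage of this point is a single point, we are done. If it consists of two points, their stabilizer has index two in $G$ and does not contain $z$, so it has odd order. Then $G$ acts on $S$ through a group of odd order, and again it has a fixed point.
\end{proof}

\end{document}
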